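# A short proof of the classification of toroidal Dehn surgeries on Montesinos knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu determined the toroidal Dehn surgeries on Montesinos knots of length 3. We give a shorter proof. It rests on writing the negative Euler characteristic of a Hatcher–Oertel surface as a sum of nonnegative terms.

## 1. Introduction

Let $K$ be a knot in $S^3$ with exterior $E(K)$, and let $K_\delta$ be the result of Dehn surgery along a slope $\delta$. The surgery is *toroidal* if $K_\delta$ contains an incompressible torus. Brittenham and Wu [BW] found the toroidal surgeries on hyperbolic 2-bridge knots, and Wu [Wu1] showed that Montesinos knots of length at least 4 have none. The remaining case, length 3, was settled in [Wu2]. This paper gives a shorter proof of that result.

Call two pairs $(K,\delta)$ *equivalent* if they differ by a homeomorphism of $S^3$, which may reverse orientation. A surface is *essential* if its components are incompressible, $\partial$-incompressible and not boundary parallel. A surface of genus $g$ is understood to be connected and orientable.

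**Theorem 1.1** (Wu). *Let $K$ be a hyperbolic Montesinos knot of length 3. A slope $\delta$ is the boundary slope of an essential genus one surface in $E(K)$ exactly when $(K,\delta)$ is equivalent to a pair in the following list.*

| | $K$ | conditions | $\delta$ |
|---|---|---|---|
| (1) | $K(1/q_1,\,1/q_2,\,1/q_3)$ | all $q_i$ odd, $\lvert q_i\rvert>1$ | $0$ |
| (2) | $K(1/q_1,\,1/q_2,\,1/q_3)$ | $q_1$ even, $q_2,q_3$ odd, $\lvert q_i\rvert>1$ | $2(q_2+q_3)$ |
| (3) | $K(-1/2,\,1/3,\,1/(6+1/n))$ | $n\ne0,-1$ | $16$ ($n$ odd), $0$ ($n$ even) |
| (4) | $K(-1/3,\,-1/(3+1/n),\,2/3)$ | $n\ne0,-1$ | $-12$ ($n$ odd), $4$ ($n$ even) |
| (5) | $K(-1/2,\,1/5,\,1/(3+1/n))$ | $n\neq0$ even | $5-2n$ |
| (6) | $K(-1/2,\,1/3,\,1/(5+1/n))$ | $n\neq0$ even | $1-2n$ |
| (7) | $K(-1/(2+1/n),\,1/3,\,1/3)$ | $n\neq-1$ odd | $2n$ |
| (8) | $K(-1/2,\,1/3,\,1/(3+1/n))$ | $n\neq0$ even | $2-2n$ |
| (9) | $K(-1/2,\,2/5,\,1/9)$ | | $15$ |
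| (10) | $K(-1/2,\,2/5,\,1/7)$ | | $12$ |
| (11) | $K(-1/2,\,1/3,\,1/7)$ | | $37/2$ |
| (12) | $K(-2/3,\,1/3,\,1/4)$ | | $13$ |
| (13) | $K(-1/3,\,1/3,\,1/7)$ | | $1$ |

**Theorem 1.2** (Wu). *For $K$ as in Theorem 1.1, the manifold $K_\delta$ is toroidal exactly when $(K,\delta)$ is equivalent to a pair in the list.*

Hyperbolicity is used only to discard the torus knots $K(-1/2,1/3,1/3)$ and $K(-1/2,1/3,1/5)$ and their mirror images. They occur in row (2) but have no toroidal surgery, so they must be excluded from both theorems.

Like Wu, we start from the description by Hatcher and Oertel [HO] of essential surfaces by triples of edgepaths. Wu divides the Euler characteristic into three terms, which may have either sign. He deduces that one path ends in a certain graph with seven edges, and examines the possibilities in twenty lemmas. Ichihara and Mizushima [IM1] estimate the same Euler characteristic to bound the denominators of boundary slopes.

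The new step here is a different division into three terms. For a surface $F$ with $m$ sheets whose paths stop short of the integer vertices, we show that
$$-\chi(F)/m=N+c(v_1)+c(v_2)+c(v_3).$$
Here $N$ counts the full edges in the paths, and the *cost* $c(v_i)$ of the $i$-th ending point is **nonnegative**. For a punctured torus the left side is at most 1. The points of cost at most 1 are recognized from the numerators of the adjacent vertices, and three short calculations then produce the list.

The coordinate $u$ below is Wu's, and our normalization of the paths is a form of the one in [Wu2, Lemma 2.10]. For the converse we use the incompressibility criteria of [HO] and handle addition, as Wu does. We need handle addition only for surfaces with two boundary curves, since row (13) can be treated with a theorem of [CGLS]. No result of [Wu2] is assumed.

Section 2 recalls what we need from [HO], proves the formula above, and computes the slopes in the list. Sections 3, 4 and 5 treat the three ways in which the sum can be at most 1. Section 6 completes the proofs of the theorems.

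## 2. Preliminaries

Throughout, $K=K(t_1,t_2,t_3)$ with each $t_i=p_i/q_i$ a non-integer in lowest terms. Permuting the $t_i$, or adding to them integers with sum zero, does not change $K$. Negating them gives the mirror image. A knot has odd determinant, so
$$q_1q_2q_3(t_1+t_2+t_3)\ \text{ is odd.}\tag{2.1}$$
In particular, at most one $q_i$ is even.

### 2.1. The diagram $\mathcal D$

We draw the Hatcher–Oertel diagram in a plane with coordinates $(u,w)$.

- The vertex $\langle p/q\rangle$, where $q>0$, is the point $(q,p)$.
- When $|ps-qr|=1$, the segment from $\langle p/q\rangle$ to $\langle r/s\rangle$ is an *edge*. Edges between integers are *vertical*.
- The *ray* $L(p/q)$ is $\{\alpha(q,p):\alpha\ge1\}$. It is called a horizontal edge in [HO].
- A further vertex $\langle\infty\rangle$ is joined to each integer vertex. The point a fraction $\beta$ of the way along such an edge towards $\langle\infty\rangle$ is given $u=1-\beta$.

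For $u\ge1$, our point $(u,w)$ is the point $(1-1/u,\,w/u)$ of [HO]. It represents the curve systems with train track weights $m(1,u-1,w)$. We call $w/u$ its *height*, and say that a path goes *down* or *up* as its height decreases or increases. Length is measured linearly along each edge, a full edge having length 1.

### 2.2. Candidate systems and candidate surfaces

A *candidate system* is a triple of paths $\gamma_1,\gamma_2,\gamma_3$ with the following properties.

1. Either $\gamma_i$ is constant at a point of $L(t_i)$, or it starts at $\langle t_i\rangle$ and follows edges with $u$ nonincreasing.
2. No $\gamma_i$ backtracks or follows two sides of a triangle consecutively.
3. The ending points $v_i$ are rational, have the same coordinate $u$, and satisfy a gluing condition. For $u\ge1$ and $v_i=(u,w_i)$, the condition is $w_1+w_2+w_3=0$.

The changes of the $t_i$ listed above carry candidate systems to candidate systems.

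Let $\ell_i$ be the length of $\gamma_i$ if $\gamma_i$ is not constant, and put $\ell_i=1-\alpha$ if it is constant at $\alpha(q_i,p_i)$. For each $m>0$ that makes all $m\ell_i$ integers, [HO, §1] constructs *candidate surfaces* $F$ with $m$ sheets, as follows.

The 3-sphere is cut into three balls, one for each tangle, by three disks whose common boundary is called the axis. In the $i$-th ball, $F$ consists of $2m$ disks with $m\ell_i$ saddles added. If $\gamma_i$ is constant, it consists instead of $2m+m(\alpha-1)$ disks. The surface meets a meridian in $m$ points, the axis in $2mu$ points, and the three cutting disks in arcs. (The augmented surfaces of [HO] do not arise in length 3.)

**Proposition 2.1** ([HO, Proposition 1.1]). *An essential surface in $E(K)$ with nonempty, nonmeridional boundary is isotopic to a candidate surface.*

If the last edge of a path runs from $\langle r/s\rangle$ towards $\langle p/q\rangle$, the *$r$-value* of the path is $s-q$. We need the following cases of the criteria in [HO, §2].

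**Proposition 2.2** ([HO]). *Consider a candidate system with $u\ge1$ and no vertical edges. Its candidate surfaces are essential if one of the following holds.*

(a) *Some path is constant.*

(b) *The $r$-values are not of the form $(1,1,\rho)$ or $(1,2,\rho)$ in any order.*

(c) *We have $u>1$, and all three last edges go down.*

(d) *Each path lies in one edge, the $r$-values are $(1,1,3)$, and the first two paths both go up or both go down.*

(e) *Each path is one edge, $u=1$, and the $r$-values are $(1,2,\rho)$ with $\rho$ even. If $\rho\le4$, we also require that the first path go in the same direction as one of the others.*

Parts (a) and (b) are Proposition 2.1 and Corollary 2.4 of [HO]. The others come from its Propositions 2.6 and 2.7. See [Ca, §2] for (a) and (c) in this form, and [IM2, §2] for (c). Parts (d) and (e) are the special cases also invoked in [Wu2, §7].

### 2.3. Slopes and Euler characteristics

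The *twist* $\theta$ of a path or system is its downward length minus its upward length, with edges to $\langle\infty\rangle$ ignored. By [HO, pp. 460–461], a candidate surface has boundary slope
$$\delta=2(\theta-\theta_0),\tag{2.2}$$
where the integer $\theta_0$ is the twist of a *Seifert system*. Such a system is obtained as follows.

- If some $q_i$ is even, each path runs to $\langle\infty\rangle$ and uses only two of the three classes $0/1,\ 1/1,\ 1/0$ of vertices mod 2. The three integers preceding $\infty$ must have even sum.
- If all $q_i$ are odd, each path uses only vertices of odd denominator. The paths must end at integers with sum zero.

Let $b$ be the denominator of $\delta$. Then $F$ has $m/b$ boundary curves, so
$$-\chi(F)/m=1/b\quad\text{if $F$ has genus one.}\tag{2.3}$$

The next formula appears, in other notation, in [IM1, §3] and [Wu2, §2].

**Lemma 2.3.** $-\chi(F)/m=u-3+\ell_1+\ell_2+\ell_3$.

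*Proof.* The part of $F$ in the $i$-th ball has Euler characteristic $m(2-\ell_i)$. The arcs in a cutting disk have $2m+2mu$ endpoints, so there are $m(1+u)$ of them. Inclusion–exclusion gives $\chi(F)=\sum m(2-\ell_i)-3m(1+u)+2mu$. ∎

The *pretzel system* of $K(1/q_1,1/q_2,1/q_3)$, where the $q_i$ may be negative, consists of the edges from $\langle1/q_i\rangle$ to $\langle0\rangle$.

**Lemma 2.4.** *If $F$ has genus one and $u\le1$, then its system is a pretzel system, up to integer shifts of the $t_i$. A pretzel system has $\chi(F)=-m$, and its slope is the one in row (1) or (2).*

*Proof.* Each path needs at least one edge to reach an integer, so $\ell_i\ge1+(1-u)$. Lemma 2.3 gives $-\chi(F)/m\ge3-2u$. By (2.3), $u=1$ and every path is a single edge. The ending points are integers with sum zero, and we shift them to $0$. For a pretzel system, Lemma 2.3 gives $\chi(F)=-m$.

In row (1) the pretzel system is a Seifert system, so $\delta=0$. In row (2) a Seifert system takes $1/q_1$ directly to $0$, and for $i=2,3$ takes $1/q_i$ to $\pm1$ through fractions with numerator $\pm1$. The latter path has twist $\operatorname{sgn}q_i-q_i$, while the pretzel edge has twist $\operatorname{sgn}q_i$. Hence $\theta-\theta_0=q_2+q_3$. ∎

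### 2.4. The cost of a point

Now suppose $u>1$. No point of an edge with $u>1$ has integer height, so the height of each path stays strictly between two consecutive integers. The fractional parts of the ending heights add up to 1 or 2. After taking the mirror image if necessary, they add up to 1.

Shift each path so that its heights lie in $(0,1)$, and rename the $t_i$ accordingly. Then
$$K=M(t_1,t_2,t_3):=K(t_1-1,t_2,t_3),\qquad 0<t_i<1,\qquad w_1+w_2+w_3=u.\tag{2.4}$$
We call such a system *normalized*. The knot $M(t_1,t_2,t_3)$ is symmetric in the $t_i$. In these coordinates, the integers in a Seifert system must have odd sum if some $q_i$ is even, and sum 1 otherwise.

An ending point $v=(u,w)$ lies on a ray or in the interior of an edge. Accordingly we write
$$v=\alpha(q,p),\quad\alpha\ge1,\qquad\text{or}\qquad v=(1-\alpha)(q,p)+\alpha(s,r),\quad q<s,\quad0<\alpha<1.$$
Define the *cost* of $v$ to be
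$$c(v)=w-\alpha.$$

**Theorem 2.5.** *If a normalized system contains $N$ full edges in all, then*
$$-\chi(F)/m=N+c(v_1)+c(v_2)+c(v_3).$$

*Proof.* If $\gamma_i$ contains $N_i$ full edges, then $\ell_i=N_i+1-\alpha_i$, whether or not $\gamma_i$ is constant. Lemma 2.3 becomes $-\chi(F)/m=N+u-\sum\alpha_i$. Substitute $u=\sum w_i$. ∎

**Lemma 2.6.** *A point with height in $(0,1)$ and $u>1$ has nonnegative cost. The points of cost at most 1 are of four types.*

**R.** *Points of $L(1/h)$, $h\ge2$. Here $c=0$ and $w=u/h\ge1$.*

**E.** *Interior points of the edge from $\langle1/s\rangle$ to $\langle0\rangle$. Here $c=0$ and $w=(u-1)/(s-1)<1$.*

**P.** *Interior points of the edge from $\langle1/(q+1)\rangle$ to $\langle1/q\rangle$. Here $c=q+1-u\in(0,1)$ and $w=1$.*

**Q.** *The points $(1-\alpha)(q,1)+\alpha(2q-\varepsilon,2)$, where either $\varepsilon=1$, $q\ge2$, $0<\alpha\le1$, or $\varepsilon=-1$, $q\ge1$, $0<\alpha<1$. Here $c=1$, $w=1+\alpha$ and $u=q+(q-\varepsilon)\alpha$.*

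*Proof.* On a ray, $c=(p-1)\alpha$. This is 0 if $p=1$, and 1 at the vertices with $p=2$, which are the points of type Q with $\alpha=1$. Otherwise it exceeds 1.

Inside an edge, $c=(1-\alpha)p+\alpha(r-1)$. If $p=0$, then $r=1$ and we have type E. If $p\ge1$, then $qr\ge ps-1\ge pq$, so $r\ge p$. The pairs $(p,r)=(1,1)$ and $(1,2)$ give types P and Q. All other pairs give $c>1$. ∎

### 2.5. The list in normalized form

For $n\ne0,-1$, put $[h]_n=n/(hn+1)$. These are exactly the neighbours of $1/h$ with denominator greater than $h$. The edge from $[h]_n$ to $1/h$ has twist $\nu=-\operatorname{sgn}n$.

Each row of the table below defines a normalized system. The path $\gamma_i$ is constant if $(u,w_i)\in L(t_i)$. Otherwise it begins with the edge from $[h]_n$ to $1/h$ if $t_i$ is given as $[h]_n$, and it ends with part of one edge if $(u,w_i)$ is not a vertex. In rows (5)–(8), $n$ is even. Twists are listed path by path.

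| | $t_1,t_2,t_3$ | $u$ | $w_1,w_2,w_3$ | $\theta$ | $\theta_0$ | $\delta$ |
|---|---|---|---|---|---|---|
| (3), $n$ odd | $\frac12,\frac13,[6]_n$ | $6$ | $3,2,1$ | $0+0+\nu$ | $-1-2+(\nu-5)$ | $16$ |
| (3), $n$ even | $\frac12,\frac13,[6]_n$ | $6$ | $3,2,1$ | $0+0+\nu$ | $1-2+(\nu+1)$ | $0$ |
| (4), $n$ odd | $\frac13,\frac13,[3]_n$ | $3$ | $1,1,1$ | $0+0+\nu$ | $-2-2+(\nu-2)$ | $12$ |
| (4), $n$ even | $\frac13,\frac13,[3]_n$ | $3$ | $1,1,1$ | $0+0+\nu$ | $1+1+(\nu+1)-1$ | $-4$ |
| (5) | $\frac12,[3]_n,\frac15$ | $3$ | $\frac32,1,\frac12$ | $0+\nu+\frac12$ | $1+(\nu+n+1)-4$ | $5-2n$ |
| (6) | $\frac12,\frac13,[5]_n$ | $3$ | $\frac32,1,\frac12$ | $0+0+(\nu+\frac12)$ | $1-2+(\nu+n+1)$ | $1-2n$ |
| (7) | $[2]_n,\frac13,\frac13$ | $2$ | $1,\frac12,\frac12$ | $\nu+\frac12+\frac12$ | $(\nu+n+1)+1+1-1$ | $-2n-2$ |
| (8) | $\frac12,\frac13,[3]_n$ | $2$ | $1,\frac12,\frac12$ | $0+\frac12+(\nu+\frac12)$ | $1-2+(\nu+n+1)$ | $2-2n$ |
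| (9) | $\frac12,\frac25,\frac19$ | $5$ | $\frac52,2,\frac12$ | $0+0+\frac12$ | $1+0-8$ | $15$ |
| (10) | $\frac12,\frac25,\frac17$ | $4$ | $2,\frac32,\frac12$ | $0+\frac12+\frac12$ | $1+0-6$ | $12$ |
| (11) | $\frac12,\frac13,\frac17$ | $\frac52$ | $\frac54,1,\frac14$ | $0-\frac12+\frac34$ | $-1-2-6$ | $\frac{37}2$ |
| (12) | $\frac13,\frac13,\frac14$ | $\frac52$ | $1,1,\frac12$ | $-\frac12-\frac12+\frac12$ | $-2-2-3$ | $13$ |
| (13) | $\frac23,\frac13,\frac17$ | $\frac52$ | $\frac32,\frac34,\frac14$ | $\frac12+\frac14+\frac34$ | $-1+1+1$ | $1$ |

**Lemma 2.7.** *These are candidate systems with $-\chi(F)/m=1/b$. Up to equivalence, their pairs $(K,\delta)$ are those in rows (3)–(13) of Theorem 1.1.*

*Proof.* Only rows (6) and (8) have a path with two edges. These are not two sides of a triangle, because $[h]_n$ is not adjacent to $0$ for even $n$. The value of $\chi$ follows from Theorem 2.5 and Lemma 2.6.

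The Seifert systems used for $\theta_0$ are built from the following routes.

- The edge $1/h\to0$ has twist $1$, and $1/h\to1/(h-1)\to\dots\to1$ has twist $1-h$. In rows (3) and (4), the third path is the edge $[h]_n\to1/h$ followed by one of these.
- In rows (5)–(8), the path from $[h]_n$ runs through the fractions $i/(hi+1)$ as $i$ goes from $n$ to $0$. Its twist is $n$ for $n>0$ and $n+2$ for $n<0$, that is, $\nu+n+1$.
- The routes $2/5\to1/2\to0$ and $2/3\to1$ have twists $0$ and $-1$.
- A fourth summand $-1$ records a vertical edge $0\to1$ appended to a path from $1/3$.

Formula (2.2) gives the last column. To match Theorem 1.1, take the mirror image in row (4), and replace $n$ by $-n-1$ in row (7). ∎

### 2.6. Conventions

In Sections 3–5, $F$ is a genus one candidate surface of a normalized system. Thus
$$N+c(v_1)+c(v_2)+c(v_3)=1/b\le1.\tag{2.5}$$
By Lemma 2.6, exactly one of the following holds.

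- $N=1$, $b=1$, and all $v_i$ have type R or E.
- $N=0$, some $v_i$ has type P, and none has type Q.
- $N=0$, $b=1$, one $v_i$ has type Q, and the others have type R or E.

Let $k$ be the number of ending points of type E, and let $\sigma$ be the sum of their $w$-coordinates. So $0<\sigma<k$ unless $k=0$. A partial edge ending at a point of type E, P or Q has twist $1-w$, $-c$ or $\varepsilon(1-\alpha)$ respectively. Hence
$$\delta\equiv-2\Big(\sigma+\sum_{\rm P}c(v_i)+\sum_{\rm Q}\varepsilon\alpha\Big)\pmod 1.\tag{2.6}$$

**Lemma 2.8.** *Suppose two ending points lie on $L(1/h)$ and $L(1/h')$ with $h\le h'$, and the third has $w\le3/2$. Then $u\ge h'$, and $(h,h',u)$ is one of*
$$(2,3,6w),\qquad(2,4,4w),\qquad(2,5,10w/3),\qquad(3,3,3w).$$

*Proof.* Points of $L(1/h')$ have $u\ge h'$. Hence $0<w=u(1-1/h-1/h')$ and $w\ge h'(1-1/h)-1$, which leaves only these $(h,h')$. ∎

## 3. The case that there is a full edge

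**Proposition 3.1.** *If $N=1$, the system is one of those in rows (3)–(8).*

*Proof.* By (2.6), $\sigma\in\frac12\mathbb Z$. Label each ending point by its number $h$ or $s$ from Lemma 2.6. Two of the $t_i$ are the reciprocals of their labels, so the labels are not all even. The remaining $t_i$ is $[h]_n$, where $h$ is its label. If its ending point has type R, that point is the vertex $\langle1/h\rangle$, and $u=h$.

*Case $k=0$.* By (2.4), $\sum1/h_i=1$. The labels are therefore $(2,3,6)$ or $(3,3,3)$, since $(2,4,4)$ is excluded. As $u\ge h_i$ for all $i$, the full edge belongs to a largest label. This gives rows (3) and (4).

*Case $k=1$.* Here $\sigma=1/2$. Lemma 2.8 gives $(h,h',u)=(2,3,3)$, and then $s=5$. The full edge ends at $1/3$ or $1/5$, and $n$ is even by (2.1). This gives rows (5) and (6).

*Case $k=2$.* We have $3/2\ge\sigma=u(1-1/h)\ge h-1$. So $h=2$ and $u=2\sigma\in\{2,3\}$. The other labels $s,s'$ exceed $u$ and satisfy
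$$\frac1{s-1}+\frac1{s'-1}=\frac{\sigma}{u-1}.$$
For $u=3$ the right side is $3/4$ and the left side is at most $2/3$. Hence $u=2$ and $s=s'=3$. The full edge ends at $1/2$ or $1/3$, and $n$ is even by (2.1). This gives rows (7) and (8).

*Case $k=3$.* Now $u=\sigma<3$, so $\sum1/(s_i-1)=u/(u-1)>3/2$. Some $s_i$ is therefore 2, and $u<2$. Thus $u=3/2$ and the labels are $(2,2,2)$, which is excluded. ∎

## 4. The case that some $v_i$ has type P

**Proposition 4.1.** *If some ending point has type P, the system is the one in row (11) or (12).*

*Proof.* Here $u$ is not an integer. Suppose $j$ points have type P. Each has $w=1$ and cost $\beta=\lceil u\rceil-u$, and (2.5) says that $j\beta=1/b$. We cannot have $j=3$, since then $u=3$.

*Case $j=2$.* If the third point has type R, then $2=u(1-1/h)\ge h-1$, and $u$ is 4 or 3. So it has type E, and $u=2+\sigma$ with $\sigma=1-\beta=1-1/(2b)$. Then
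$$s-1=\frac{u-1}{\sigma}=2+\frac1{2b-1}.$$
Hence $b=1$, $s=4$ and $u=5/2$. This is row (12).

*Case $j=1$.* Now $\beta=1/b$, so $b\ge2$. If $k=0$, Lemma 2.8 with $w=1$ makes $u$ an integer. If $k=2$, then $u=1+\sigma$, so $\sigma+\beta$ is an integer and (2.6) gives $b=1$. Both are impossible, so $k=1$.

From $h-1\le u(1-1/h)=1+\sigma<2$ we get $h=2$ and $u=2+2\sigma$. Since $\sigma=(u-1)/(s-1)$, it follows that $\sigma=1/(s-3)$. By (2.1), $s$ is odd, and $s=5$ would give $u=3$. So $s\ge7$, and
$$1-\frac2{s-3}=\beta=\frac1b\le\frac12.$$
Hence $s=7$ and $u=5/2$. This is row (11). ∎

## 5. The case that some $v_i$ has type Q

**Proposition 5.1.** *If some ending point has type Q, then $(K,\delta)$ is equivalent to a pair in row (1), (2), (5), (9), (10) or (13).*

*Proof.* Let $q,\varepsilon,\alpha$ be the parameters of that point. Its path starts at $2/(2q-\varepsilon)$. By (2.6),
$$\sigma+\varepsilon\alpha\in\tfrac12\mathbb Z.\tag{5.1}$$

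First suppose $k=0$, so that $\alpha$ is $1/2$ or $1$. If $\alpha=1$, all three paths are constant. Then the parameters of $K(t_1-1,t_2,t_3)$ sum to zero, contrary to (2.1). So $\alpha=1/2$, and $2u=3q-\varepsilon$ is not a multiple of 3. Lemma 2.8 with $w=3/2$ gives $(h,h',u)=(2,5,5)$. Thus $q=3$, $\varepsilon=-1$, $K=M(\frac12,\frac15,\frac27)$ and $\theta=-1/2$. Row (5) with $n=2$ has the same knot and twist, and hence the same slope.

Now suppose $k\ge1$. Put $\lambda=1$ if $k=2$, and $\lambda=1-1/h$ if $k=1$. Then (2.4) reads $\lambda u=1+\alpha+\sigma$. For $k=1$ this gives $h-1\le\lambda u<3$, so $h$ is 2 or 3. Substituting $u=q+(q-\varepsilon)\alpha$, we find
$$\sigma=(\lambda q-1)(1+\alpha)-\lambda\varepsilon\alpha.$$
If $q\ge4$, this exceeds $k$. The values of $\sigma$ for the other $(q,\varepsilon)$ are as follows.

| | $(1,-1)$ | $(2,1)$ | $(2,-1)$ | $(3,1)$ | $(3,-1)$ |
|---|---|---|---|---|---|
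| $k=2$ | $\alpha$ | $1$ | $1+2\alpha$ | $>2$ | $>2$ |
| $k=1,\ h=2$ | $<0$ | $<0$ | $\alpha/2$ | $1/2$ | $1/2+\alpha$ |
| $k=1,\ h=3$ | $<0$ | $(1-\alpha)/3$ | $1/3+\alpha$ | $>1$ | $>1$ |

Recall that $0<\sigma<k$. In the column $(2,-1)$, the number $\sigma-\alpha$ is $1+\alpha$ with $\alpha<1/2$, or $-\alpha/2$ with $\alpha<1$, or $1/3$. Each violates (5.1). For $h=3$ and $(q,\varepsilon)=(2,1)$, the inequality $u=2+\alpha\ge3$ forces $\sigma=0$. Four entries remain.

*The two entries with $k=2$.* Here $K=M(\frac23,\frac1s,\frac1{s'})$, and $1/(s-1)+1/(s'-1)=\sigma/(u-1)$.

For $(q,\varepsilon)=(2,1)$, condition (5.1) gives $\alpha=1/2$ or $1$. If $\alpha=1/2$, then $u=5/2$ and $\sigma/(u-1)=2/3$. So $\{s,s'\}$ is $\{3,7\}$ or $\{4,4\}$. The first is row (13), and the second violates (2.1).

In the other cases, namely $(2,1)$ with $\alpha=1$, and $(1,-1)$, the twist is $\theta=(2-\sigma)+\varepsilon(1-\alpha)=1$. The pretzel system of $K=K(-\frac13,\frac1s,\frac1{s'})$ also has twist 1. By Lemma 2.4, the pair is in row (1) or (2).

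*The entry $h=2$, $(q,\varepsilon)=(3,1)$.* By (5.1), $\alpha$ is $1/2$ or $1$, so $u$ is 4 or 5. Then $s=1+(u-1)/\sigma$ is 7 or 9. These are rows (10) and (9).

*The entry $h=2$, $(q,\varepsilon)=(3,-1)$.* Here $u=3+4\alpha$, so $s=1+(u-1)/\sigma=5$. Also $\theta=(1-\sigma)-(1-\alpha)=-1/2$. This is again the knot and twist of row (5) with $n=2$. ∎

## 6. The classification

We use three more published results.

**(A)** [Oe, Corollary 4]. The exterior of a Montesinos knot of length 3 contains no closed essential surface.

**(B)** [Ja]. Let $X$ be a compact orientable irreducible 3-manifold with compressible boundary. Let $J\subset\partial X$ be a simple closed curve with $\partial X-J$ incompressible. Then attaching a 2-handle along $J$ gives a manifold with incompressible boundary.

**(C)** [CGLS, Theorem 2.0.3]. Let $\delta$ be a boundary slope of a nontrivial knot in $S^3$ whose exterior contains no closed essential surface. Then $K_\delta$ is Haken or is a connected sum of two nontrivial lens spaces.

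The next two lemmas are standard. For the second, compare [CGLS, §2] and [Wu2, Lemma 7.3].

**Lemma 6.1.** *If $K_\delta$ contains a closed incompressible surface of genus $g\ge1$, then $E(K)$ contains an essential surface of genus $g$ with boundary slope $\delta$.*

*Proof.* Choose such a closed surface meeting the attached solid torus in as few meridian disks as possible. By (A), there is at least one disk. The part in $E(K)$ is incompressible, since a compressing disk would let us reduce the number of meridian disks. This part is not an annulus and $\partial E(K)$ is a torus, so it is also $\partial$-incompressible. ∎

**Lemma 6.2.** *Let $F\subset E(K)$ be essential, with $\chi(F)=-2$ and exactly two boundary curves, of slope $\delta$. Then $K_\delta$ is toroidal.*

*Proof.* The surface meets a meridian an even number of times, so it is zero in $H_2(E(K),\partial E(K);\mathbb Z_2)$. It is therefore the common frontier of two complementary submanifolds $X_1,X_2$, and in particular is orientable. It has no disk components, and by (A) no closed ones. So capping off its boundary gives a union $\hat F$ of one or two tori.

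Each $\partial X_i$ is connected, and is the union of $F$ and one annulus $A_i\subset\partial E(K)$. A closed incompressible surface in $X_i$ would be essential in $E(K)$. By (A), the irreducible manifold $X_i$ is therefore a handlebody. Applying (B) to the core of $A_i$ shows that $\hat F$ is incompressible on both sides in $K_\delta$. ∎

**Proof of Theorems 1.1 and 1.2.** If $K_\delta$ is toroidal, Lemma 6.1 gives an essential genus one surface of slope $\delta$.

Suppose such a surface exists. By (A) and (C), $\delta$ is not the meridian, so the surface is a candidate surface. If $u\le1$, apply Lemma 2.4. If $u>1$, normalize the system and apply Propositions 3.1, 4.1 and 5.1 with Lemma 2.7. In every case $(K,\delta)$ is equivalent to a pair in the list.

It remains to show that each listed pair with $K$ hyperbolic gives a toroidal surgery. Take the pretzel system in rows (1) and (2), and the system of §2.5 in the other rows. Its candidate surfaces are essential by Proposition 2.2, as follows.

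- Rows (3)–(6) and (8)–(11) have a constant path, so (a) applies.
- In row (13), and in row (7) of §2.5 with $n<0$, all last edges go down, so (c) applies.
- In row (7) of §2.5 with $n>0$, the $r$-values are $(2n-1,2,2)$ with $n\ge2$, so (b) applies.
- Row (12) satisfies (d).
- In rows (1) and (2), the $r$-values are $|q_i|-1$, and at most one $q_i$ is even. So (b) or (e) applies unless $\pm(q_1,q_2,q_3)$ is a permutation of $(-2,3,3)$ or $(-2,3,5)$. These are the excluded torus knots.

In rows (1)–(10) and (12), the slope is an integer and all $\ell_i$ lie in $\frac12\mathbb Z$, so we may take $m=2$. In row (11), $b=2$ and we may take $m=4$. Each resulting surface has two boundary curves and $\chi=-2$. By Lemma 6.2, $K_\delta$ is toroidal.

Finally let $K=M(\frac23,\frac13,\frac17)$ and $\delta=1$, as in row (13). We claim that the tabulated system is the only one with slope 1.

If $u\le1$, then $\theta$ is an integer. Indeed, the only partial edges that contribute are vertical, and their twists have integer sum by the gluing condition. Such a system has even slope by (2.2).

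If $u\ge3$, the first two paths are constant. Then $w_1+w_2=u$ and $w_3=0$, which is impossible.

If $1<u<3$, the rule against following two sides of a triangle leaves two choices for each path:
$$w_1\in\Big\{\frac{u+1}2,\ u-1\Big\},\qquad w_2\in\Big\{\frac{u-1}2,\ 1\Big\},\qquad w_3\in\Big\{\frac{u-1}6,\ 1\Big\}.$$
The first choice for $w_1$ makes $w_1+w_2\ge u$, contrary to (2.4). So $w_1=u-1$ and $w_2+w_3=1$. This forces the first choices for $w_2$ and $w_3$, and $u=5/2$. The claim follows.

Thus every connected orientable essential surface of slope 1 has $\chi=-m$ and $m$ boundary curves, so it has genus one. We have seen that 1 is a boundary slope. Since $K_1$ is a homology sphere, (C) shows that it is Haken. By Lemma 6.1, a closed incompressible surface in $K_1$ must have genus one. Hence $K_1$ is toroidal. ∎
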